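\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cy}{\mathsf{cy}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\AxCy}{\mathsf{AxCy}}
\newcommand{\AxBr}{\mathsf{AxBr}}
\newcommand{\FOLDr}{\mathsf{FOLDr}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\nil}{[\,]}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\ev}{\Downarrow}
\newcommand{\Ho}{\mathrel{H}}
\newcommand{\wa}{\mathsf a}
\newcommand{\wb}{\mathsf b}
\newcommand{\step}{\mathsf{step}}
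\newcommand{\out}{\mathsf{out}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Cyclic Datatypes with Open Folds:\\ Decidability, Exact Complexity and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamana gave a decision method for equations between programs built from cyclic data and fold, modulo bisimulation. His theorem has two hypotheses: the algebra of every fold is closed, and no term is ``bad'', that is, leaves a fold stuck on a variable bound by a cycle. The first hypothesis excludes even the definition of addition. We remove it, and we also admit some bad terms. The proof uses an operational semantics for open terms and a completeness theorem for cycles that pass through binders. We then determine the complexity. The problem is Ackermann-complete. It is EXPTIME-complete when folds are not nested, and $\mathbf F_{d+1}$-complete at each nesting depth $d\ge2$. All lower bounds hold under Hamana's hypotheses. Finally, the second hypothesis cannot be dropped: on the set of all terms, no consistent extension of the theory is decidable.
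\end{abstract}

\section{Introduction}

Consider the following two programs on cyclic natural numbers and cyclic lists, taken from \cite{Ham17}.
\begin{verbatim}
    fun plus(m, n) = fold (n, x.S(x)) m
    fun sum t      = fold (0, k.x.plus(k,x)) t
\end{verbatim}
The term $\cy(x.\,k::x)$ is the list that repeats $k$ forever. A fold turns a cycle of its input into a cycle of its output. The sum of this list is therefore computed in finitely many steps, with result $\cy(y.\,\mathsf{plus}(k,y))$. We would like an algorithm for equations such as
\begin{equation}\label{eq:sample}
\mathsf{sum}(\cy(x.\,k::x))\;=\;\mathsf{sum}(\cy(x.\,k::k::x)).
\end{equation}

\subsection{Proof by normalisation}
Hamana's method is to normalise both sides by a rewrite system $\FOLDr$ and to test the results for bisimilarity. His main result \cite[\S6]{Ham17} justifies this method on the set $\TT$ of terms satisfying two conditions.
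\begin{enumerate}
\item[(T1)] The algebra, i.e.\ the list of clauses, of every fold is closed.
\item[(T2)] The term is not \emph{bad}: in its normal form, no fold is applied to a term involving a variable of an enclosing cycle.
\end{enumerate}
The algebra of $\mathsf{plus}$ contains the variable $n$. So (T1) excludes every term that mentions $\mathsf{sum}$, including the motivating equation of \cite{Ham17}. Open algebras also bring a new difficulty. In $\cy(y.\,\mathsf{plus}(k,y))$ the cycle runs through the algebra of a fold that cannot be evaluated. In general such cycles pass through binders, so normal forms are no longer first-order graphs.

\subsection{Novelty of this paper}
To go beyond $\TT$ one must say which equations are meant, because on unrestricted terms $\FOLDr$ and the axioms for cycles prove every equation (Prop.~\ref{prop:collapse}). We use a subtheory $\CF$, in which a fold crosses a cycle only when the cycle variables are used as data. On $\TT$ it proves exactly the equations accepted by Hamana's test, read with the conventions of \S\ref{sec:bad}. Derivations in $\CF$ may pass through arbitrary terms.

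The \emph{depth} of a term is the maximal nesting of folds inside algebras. Thus $\mathsf{plus}$ has depth $1$ and $\mathsf{sum}$ has depth $2$. Applying one fold to the result of another does not increase depth.

\begin{theorem}\label{thm:main}
There is a decidable set $\GG$ of \emph{good} terms with the following properties.
\begin{enumerate}
\item $\GG$ contains every term that is not bad, with open or closed algebras, and some bad terms.
\item Derivability in $\CF$ of equations between good terms is decidable. If $s$ and $t$ are not bad, then $\CF\vdash s=t$ if and only if their $\FOLDr$-normal forms are bisimilar.
\item This problem is Ackermann-complete. For terms of depth at most $d$ it is $\mathrm{EXPTIME}$-complete if $d=1$, and $\mathbf F_{d+1}$-complete if $d\ge2$. The lower bounds hold for closed terms of $\TT$.
\item On the set of all terms, every consistent extension of $\CF$ is undecidable. This holds already for closed terms of depth $1$ over binary words, with one cycle and two folds, both with closed algebras.
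\end{enumerate}
\end{theorem}

Here $\mathbf F_3=\mathrm{TOWER},\mathbf F_4,\dots$ are the fast-growing complexity classes, recalled in \S\ref{sec:pass}.

\subsection{Organisation}
The theory is defined in \S\ref{sec:theory}. In \S\ref{sec:sem} we show that provably equal normal terms are bisimilar, and in \S\ref{sec:complete} we prove the converse. A terminating computation rule is given in \S\ref{sec:pass}, and \S\ref{sec:dec} derives decidability and the upper bounds. The lower bounds and undecidability are proved in \S\ref{sec:lower}. We discuss related work in \S\ref{sec:related} and conclude in \S\ref{sec:conc}.

\section{Algebraic Theory of Cyclic Data and Fold}\label{sec:theory}

\subsection{Terms}
Each base type $c$ has finitely many constructors $d:\vec a,c,\dots,c\to c$, where the types $\vec a$ differ from $c$. The arguments of type $c$ are called \emph{recursive}. A \emph{branching} type has distinguished constructors $\nil:c$ and $+:c,c\to c$. All other constructors are \emph{proper}.

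Terms are built from variables, constructors, tuples, compositions $(\vec x.t)\diamond s$, cycles $\cy(\vec x.t)$ and folds $\fold(E,t)$. We call $t$ the \emph{scrutinee} of $\fold(E,t)$. An \emph{algebra} $E$ from $c$ to a sequence $\vec b$ of base types has a \emph{clause}
\[
\vec z,\vec v_1,\dots,\vec v_n.\;e_d \qquad(\vec z:\vec a,\quad \vec v_j:\vec b,\quad e_d:\vec b)
\]
for each constructor $d:\vec a,c^n\to c$. Clauses may have further free variables. If $c$ is branching then, as in \cite[\S4]{Ham17}, the types $\vec b$ must be branching, and $\nil,+$ are sent to $\nil,+$ componentwise. These two clauses are left implicit.

We use the axioms $\AxCy$ and $\AxBr$ of \cite{Ham17}. The set $\AxCy$ says that composition with a tuple is substitution, that a term is the tuple of its projections, and that $\cy$ satisfies dinaturality, the Beki\'c law and the commutative identities. These are the axioms of iteration categories, and they imply $\cy(x.t)=t[\cy(x.t)/x]$. The set $\AxBr$ says that $+$ is associative, commutative and idempotent with unit $\nil$, and that $\cy(x.\,x+t)=t$ when $x$ is not free in $t$.

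The first two laws expand each term into a tuple of \emph{scalar terms}
\[
t::=x\mid d(\vec t\,)\mid \cy_i(\vec x.\vec t\,)\mid \fold_i(E,t),
\]
where $i$ selects a component and clause bodies are tuples of scalar terms. We reason about scalar terms, up to renaming of bound variables. The size and depth of an input are measured before this expansion.

\subsection{Unfolding and bisimulation}
The \emph{unfolding} $U(t)$ is the possibly infinite tree with binders obtained by repeatedly replacing $\cy_i(\vec x.\vec t\,)$ with $t_i[\cy(\vec x.\vec t\,)/\vec x]$. A position where this never produces another symbol is labelled $\bot$. Folds are not evaluated.

The \emph{summands} of a tree are the subtrees that are reached from the root through $+$-nodes only and whose root is not $+$, $\nil$ or $\bot$. \emph{Bisimilarity} $\sim$ is the largest symmetric relation such that, if $T\sim T'$, each summand of $T$ is matched by a summand of $T'$ with the same root and with $\sim$-related arguments. The arguments of $\fold_i$ are its scrutinee and the components of its clause bodies, and corresponding clauses receive the same fresh variables. We write $s\sim t$ for $U(s)\sim U(t)$. Note that bisimilar trees have the same free variables.

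We use the completeness theorem for iteration categories in the following form.

\begin{theorem}[\cite{BE93,Esi99,SP00}]\label{thm:iter}
Two terms built from variables, tuples, composition, $\cy$ and first-order function symbols are provably equal from $\AxCy$ if and only if they have the same unfolding.
\end{theorem}

Such a derivation remains valid when arbitrary terms, possibly containing binders, are substituted for the function symbols. Every instance of $\AxCy$ preserves $U$.

\subsection{Axioms for fold}
\begin{definition}
The theory $\CF$ is generated in second-order equational logic by $\AxCy$, $\AxBr$ and the two schemes
\begin{align}
\fold(E,d(\vec a,t_1,\dots,t_n))&=e_d[\vec a,\fold(E,t_1),\dots,\fold(E,t_n)],\tag{con}\\
\fold(E,\cy_j(\vec x.\vec u))&=\cy_j(\vec x'.\vec u').\tag{cyc}
\end{align}
In (cyc), every $x_k$ has type $c$, every $x'_k$ is a tuple of fresh variables of type $\vec b$, and on the right $\cy_j$ selects the $j$th tuple. Each pair $(u_k,u'_k)$ has one of the forms
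\[
(x_l,\ x'_l),\qquad
\bigl(d(\vec a,x_{l_1},\dots,x_{l_n}),\ e_d[\vec a,x'_{l_1},\dots,x'_{l_n}]\bigr),\qquad
(w,\ \fold(E,w)),
\]
where no variable of $\vec x$ is free in the terms $\vec a$ and $w$.
\end{definition}

A theory is \emph{consistent} if it does not prove all well-typed equations.

\subsection{Bad terms}\label{sec:bad}
The system $\FOLDr$ crosses a cycle in several steps. It uses an auxiliary form $\fold(E,\vec y.t;\vec y')$, in which each \emph{hole} $y_j$ has a \emph{parameter} $y'_j$. Its rules are
\begin{align*}
\fold(E,\vec y.y_j;\vec y')&\to y'_j,\\
\fold(E,\vec y.\cy_j(\vec x.\vec t\,);\vec y')&\to\cy_j\bigl(\vec x'.\,(\fold(E,\vec y,\vec x.t_k;\vec y',\vec x'))_k\bigr),\\
\fold(E,\vec y.d(\vec a,\vec t\,);\vec y')&\to e_d\bigl[\vec a,(\fold(E,\vec y.t_k;\vec y'))_k\bigr]
\quad\text{if no $y_j$ is free in $\vec a$}.
\end{align*}
It is terminating and confluent \cite[\S\S5--6]{Ham17}, and $\nf(t)$ denotes the normal form of $t$.

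We read this system with three conventions. It acts on scalar terms, so compositions are always expanded. A hole that does not occur is dropped with its parameter; otherwise the provably equal terms $\fold(E,\cy(x.z))$ and $\fold(E,z)$ would have non-bisimilar normal forms. Finally, holes arise only during rewriting: equations are between terms without holes, like the programs of \cite{Ham17}. Each hole thus stands for a cycle variable, and we count it as one. With this reading, (con) and (cyc) are $\FOLDr$-reductions.

A fold in normal form is \emph{blocked} if its scrutinee has a free occurrence of a hole or of a variable bound by a cycle. A term $t$ is \emph{bad} if $\nf(t)$ contains a blocked fold.

The side condition of (cyc) is needed. Let $W$ be the type of binary words, with constructors $\varepsilon:W$ and $\wa,\wb:W\to W$.

\begin{proposition}\label{prop:collapse}
If the signature contains $W$, then $\FOLDr$ and $\AxCy$, used on unrestricted terms, prove $u=v$ for all terms $u,v$ of the same type.
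\end{proposition}
\begin{proof}
Let $f$ be a fold from $W$ to $W$ with $f(\varepsilon)=\varepsilon$ and $f(\wa\varepsilon)=\wb\varepsilon$. Let $E$ have the constant clauses $u,u,v$ for $\varepsilon,\wa,\wb$. For both $w=\varepsilon$ and $w=\wa\varepsilon$,
\[
\fold(E,f(w))=\fold\bigl(E,\cy_2(x,y.\langle w,f(x)\rangle)\bigr)
\to^*\cy_2\bigl(x',y'.\langle u,\fold(E,x.f(x);x')\rangle\bigr).
\]
The last term does not depend on $w$. The first equals $u$ in one case and $v$ in the other.
\end{proof}

\section{Operational Semantics of Open Terms}\label{sec:sem}

We construct an invariant of $\CF$ that is defined on all terms. \emph{Neutral terms} $n$ and \emph{heads} $h$ are given by
\[
n::=x\mid\fold_i(E,n),\qquad h::=n\mid d(\vec t\,)\quad(d\text{ proper}).
\]
The relation $t\ev h$ is defined inductively, with $d$ ranging over proper constructors:
\begin{gather*}
x\ev x\qquad d(\vec t\,)\ev d(\vec t\,)\qquad
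\frac{t_j\ev h}{t_1+t_2\ev h}\qquad
\frac{t_i[\cy(\vec x.\vec t\,)/\vec x]\ev h}{\cy_i(\vec x.\vec t\,)\ev h}\\[1ex]
\frac{t\ev n}{\fold_i(E,t)\ev\fold_i(E,n)}\qquad
\frac{t\ev d(\vec a,\vec t\,)\qquad e_{d,i}[\vec a,(\fold(E,t_k))_k]\ev h}{\fold_i(E,t)\ev h}
\end{gather*}
For a relation $R$ between terms of the same type, define $[R]$ on heads inductively:
\begin{itemize}
\item $x\,[R]\,x$;
\item $d(\vec s)\,[R]\,d(\vec t\,)$ if corresponding arguments are $R$-related;
\item $\fold_i(E,n)\,[R]\,\fold_i(E',n')$ if $n\,[R]\,n'$ and corresponding clause bodies are $R$-related.
\end{itemize}
Call $R$ a \emph{simulation} if $s\mathrel Rt$ and $s\ev h$ imply $t\ev h'$ for some $h'$ with $h\,[R]\,h'$. Let $\approx$ be the largest symmetric simulation that is closed under substitution. The identity is a simulation and simulations compose, so $\approx$ is an equivalence.

\begin{lemma}\label{lem:howe}
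The relation $\approx$ is a congruence. It is also preserved by substituting related terms for variables.
\end{lemma}
\begin{proof}
We use Howe's method \cite{How96}. Let $o$ range over term formers together with their binders, counting variables as nullary formers. Let $H$ be the least relation such that $o(\vec s)\Ho t$ whenever $\vec s\Ho\vec u$ and $o(\vec u)\approx t$ for some $\vec u$.

The relation $H$ is reflexive, is compatible with all formers, contains $\approx$, and is closed under composition with $\approx$ on the right. Since $\approx$ is closed under substitution, induction on $H$ shows that $s\Ho t$ and $\sigma\Ho\sigma'$ imply $s\sigma\Ho t\sigma'$. Since $\approx$ is symmetric, another induction shows that $s\Ho t$ implies $t\mathrel{H^+}s$. So the transitive closure $H^+$ is symmetric.

We show that $H$ is a simulation, by induction on the derivation of $s\ev h$. Write $s=o(\vec s)$ with $\vec s\Ho\vec u$ and $u=o(\vec u)\approx t$. It suffices to match $h$ by a head of $u$, since that head is then matched by a head of $t$.
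\begin{itemize}
\item Variables and proper constructors are immediate. For $+$, apply the induction hypothesis.
\item For a cycle, the one-step unfoldings of $s$ and $u$ are $H$-related by the substitution property. Apply the induction hypothesis to them.
\item For a fold, the induction hypothesis matches the head of the scrutinee. If that head is neutral, we are done. Otherwise both scrutinees have the same constructor as head, with $H$-related arguments. The two instantiated clauses are then $H$-related, and the induction hypothesis applies to the second premise.
\end{itemize}
Hence $H^+$ is a symmetric simulation closed under substitution, and $H={\approx}$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\CF\vdash s=t$ then $s\approx t$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:howe} it suffices to treat instances of axioms.

\emph{$\AxBr$ and \textup{(con)}.} The two sides of each instance have the same heads. For $\cy(x.\,x+t)=t$ this follows by induction on derivations. So these instances, their converses and the identity form a simulation closed under substitution.

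\emph{$\AxCy$.} The relation $U(s)=U(t)$ is symmetric and closed under substitution. We show that it is a simulation, by induction on $s\ev h$. If $s$ is a cycle, the term in the premise has the same unfolding as $s$, and the induction hypothesis applies. Otherwise $s=o(\vec s)$. Finitely many unfoldings at the root, which do not change heads, turn $t$ into some $o(\vec u)$ with $U(s_j)=U(u_j)$ for all $j$. Now argue as in the first and third cases of Lemma~\ref{lem:howe}.

\emph{\textup{(cyc)}.} Put $Z_j=\cy_j(\vec x.\vec u)$, $A_j=\fold(E,Z_j)$ and $B_j=\cy_j(\vec x'.\vec u')$. For $C\in\{A,B\}$, write $r[C]$ for $r[C/\vec x']$. Both families have the following property.
\begin{quote}
$(\dagger)$ $C_{j,i}\ev h$ if and only if $u'_{j,i}[C]\ev h$. Each derivation of the former gives a derivation of the latter with fewer steps.
\end{quote}
For $B$ this is the rule for cycles. For $A$, the first premise $Z_j\ev h_1$ comes from $u_j[Z/\vec x]\ev h_1$. Deleting that step gives a derivation of $\fold_i(E,u_j[Z/\vec x])\ev h$. If $u_j$ has the first or third form in (cyc), this is the required derivation. If $u_j$ is a proper constructor applied to arguments, take its second premise. If $u_j=x_k+x_l$, move the step that chooses a summand to the end. If $u_j=\nil$, neither side has a head. Each of these transformations can be reversed, which proves $(\dagger)$.

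We claim that if $r[A]\ev h$, then $h=h_0[A]$ and $r[B]\ev h_0[B]$ for some head $h_0$ which, if neutral, does not end in a variable of $\vec x'$. Use induction on the number of steps. If $r$ is a variable of $\vec x'$, apply $(\dagger)$ for $A$, then the induction hypothesis, then $(\dagger)$ for $B$. Otherwise the last rule acts on the root of $r$. Its premises again concern terms of the form $r'[A]$; for the second premise of a fold, this follows from the claim for the first. So the same rule applies to $r[B]$.

The claim also holds with $A$ and $B$ exchanged. Hence the pairs $(r[A],r[B])$ and their converses, over all instances of (cyc), form a symmetric simulation. It is closed under substitution because the set of instances is.
\end{proof}

\begin{definition}
A tree is \emph{neutral} if it is a variable or, inductively, a fold with a neutral scrutinee. A term $t$ is \emph{normal} if every subtree of $U(t)$ rooted at a fold is neutral.
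\end{definition}

If $t$ is not bad, then $\nf(t)$ is normal. Indeed, each scrutinee in $\nf(t)$ is then either a fold or a variable that is neither a hole nor bound by a cycle.

\begin{proposition}\label{prop:normal}
If $s$ and $t$ are normal and $s\approx t$, then $s\sim t$.
\end{proposition}
\begin{proof}
For normal $s$, the trees $U(h)$ with $s\ev h$ are exactly the summands of $U(s)$. One inclusion is by induction on derivations. In the case of a fold, the scrutinee unfolds to a neutral tree, which is its own only summand, so only the neutral rule can apply. The other inclusion is by induction on the depth of the summand plus the length of its chain of scrutinees.

The arguments of such a head are again normal. If $h\,[\approx]\,h'$, then corresponding arguments are $\approx$-related; for scrutinees this uses Lemma~\ref{lem:howe}. So the pairs $(U(s),U(t))$ with $s,t$ normal and $s\approx t$ form a bisimulation.
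\end{proof}

\begin{remark}\label{rem:sound}
Suppose that we treat $\fold_i$ as a proper constructor with binders, and delete its two rules. Then the heads of every term unfold to exactly the summands of its unfolding. The proofs above, without the cases for evaluating folds, show that $\AxCy\cup\AxBr\vdash s=t$ implies $s\sim t$ for all terms.
\end{remark}

\section{Completeness for Cycles through Binders}\label{sec:complete}

In this section folds are uninterpreted, and ``provable'' refers to $\AxCy\cup\AxBr$.

\subsection{Graphs}
A \emph{graph} is a list of root names together with a finite \emph{block} of recursive equations
\[
p=q,\qquad p=d(\vec q\,),\qquad \vec p=\fold(E,q).
\]
Each clause body of $E$ is again a graph. Defined names are distinct. The names \emph{in scope} in a block are the free variables, the variables of the enclosing clauses, and the names defined in this or an enclosing block. Only these may be used. A graph denotes the term
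\[
(\vec p.\langle\text{roots}\rangle)\diamond\cy(\vec p.\langle\text{right-hand sides}\rangle).
\]

Every term can be converted in polynomial time into a provably equal graph with the same depth and unfolding. First convert the clause bodies. Then name all subterms outside clauses, and merge the cycles and compositions into one block. This is justified by Thm.~\ref{thm:iter}, regarding a fold as a first-order symbol applied to its scrutinee and to the free variables of its algebra.

\begin{lemma}\label{lem:bisim}
Bisimilarity of graphs of size at most $N$ and depth at most $d$ is decidable in time polynomial in $N(d+1)^d$. Normality of a graph is decidable in polynomial time.
\end{lemma}
\begin{proof}
A subtree of the unfolding is determined by a name $p$ and the choice of variables for the at most $d$ clauses enclosing $p$. When two trees are compared, clauses are entered in pairs, and each pair receives the same fresh variables. Up to renaming, a pair of subtrees is therefore determined by two names and a partial bijection between the clauses enclosing them. There are at most $N^2(d+1)^d$ such triples. The summands at a name are found by following equations $p=q$ and $p=q+q'$. So bisimilarity is a greatest fixed point on this finite set.

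For normality, start at each reachable fold and follow scrutinees and equations $p=q$. Each such path must end at a variable.
\end{proof}

\subsection{Reduced systems}
We move out of each clause everything that does not depend on its variables.

A \emph{reduced system} over a set $V$ of variables is a finite set $P$ of \emph{nodes}, each with one equation. The elements of $V\cup P$ are \emph{atoms}. A \emph{sum} is a term $a_1+\dots+a_k$ of atoms, read as $\cy(x.x)$ if $k=0$. At a non-branching type we require $k\le1$. Each equation has the form $p=d(\vec S)$ with $d$ proper, or $p=\fold_i(E,S)$, where $\vec S$ and $S$ are sums. Each component of a clause of $E$ with variables $\vec v$ is given by a sum in an inner reduced system over $V\cup P\cup\vec v$, subject to the following condition.
\begin{quote}
$(*)$ Every node of the inner system is reachable from that sum, and its unfolding, with the atoms of $V\cup P$ left as leaves, contains a variable of $\vec v$.
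\end{quote}
The \emph{solution} of a sum is the term obtained by closing the equations with $\cy$.

\begin{lemma}\label{lem:reduced}
Every scalar term with free variables in $V$ is provably equal to the solution of a sum in a reduced system over $V$.
\end{lemma}
\begin{proof}
Use induction on depth. Take a graph of the term, and split its fold equations into components. By induction, put each component of each clause in the required form, and delete its unreachable nodes.

Consider the inner nodes of a clause whose unfoldings contain none of its variables $\vec v$. Their equations mention neither $\vec v$ nor the remaining inner nodes. Move them to the outer block. This is provable: by Thm.~\ref{thm:iter} their solutions can be substituted into the rest of the clause, and by the same theorem those solutions can be named in the outer block. Now $(*)$ holds.

It remains to eliminate the equations $p=q$, $p=q+q'$ and $p=\nil$ of the outer block. Solve this subsystem one variable at a time, using the Beki\'c law and $\AxBr$. Each such $p$ becomes the sum of the remaining atoms reachable from it through these equations. Substitute these sums everywhere. This sends sums to sums and preserves $(*)$.
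\end{proof}

Let $\equiv$ be an equivalence on $V$ that respects types. Terms $t_1,\dots,t_m$ over $V$ have a \emph{common pattern} if there are a term $M$ and maps $\pi_1,\dots,\pi_m$ from its free variables to $V$ such that $M\pi_j=t_j$ is provable for all $j$, and $\pi_1z\equiv\dots\equiv\pi_mz$ for all $z$. Write $t/{\equiv}$ for the result of replacing each variable of $V$ by a fixed representative of its class.

\begin{lemma}\label{lem:pattern}
Let $t_1,\dots,t_m$ be solutions of sums in reduced systems over $V$. If the terms $t_j/{\equiv}$ are pairwise bisimilar, then $t_1,\dots,t_m$ have a common pattern.
\end{lemma}
\begin{proof}
Use induction on the depth of the systems, for all $V$, $\equiv$ and $m$. Take their disjoint union, with node set $P$, and let $t_j$ be the solution of $S_j$. For an atom $a$, let $\theta(a)$ be the unfolding of its solution, with variables replaced by representatives. This tree is its own only summand. Extend $\equiv$ to $V\cup P$ by putting $a\equiv a'$ if $\theta(a)\sim\theta(a')$. No node is equivalent to a variable.

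\emph{Step 1: sums.} Suppose that finitely many sums become pairwise bisimilar under $\theta$. Then they meet the same classes of atoms. As terms over $V\cup P$ they have a common pattern. It is the sum of variables $z_{\vec a}$, one for each tuple $\vec a$ of equivalent atoms with one entry from each sum, and the maps $\pi_j$ are the projections. Each projection is onto the corresponding sum, so $\AxBr$ proves the required equations.

\emph{Step 2: equations.} Let $K$ be a class of nodes. We show that the right-hand sides for $p\in K$ have a common pattern over $V\cup P$. They have the same root symbol. Step~1 handles constructor arguments and scrutinees.

Consider corresponding clause components $b_p$ for $p\in K$, as terms over $V\cup P\cup\vec v$. Put each variable of $\vec v$ in a class of its own. We know that the trees $U(b_p)\theta$ are pairwise bisimilar. We claim that the trees $U(b_p)/{\equiv}$ are too.

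Call a variable \emph{local} if it is in $\vec v$ or is bound inside the clause. By $(*)$, a summand $A$ of any subtree of $U(b_p)$ either is a leaf in $V\cup P$ or has a free local variable. In the first case $A\theta$ has no free local variable, and in the second case it has one. Bisimilar trees have the same free variables. So if $A\theta\sim A'\theta$ for two such summands, there are two possibilities. Either both are leaves in $V\cup P$, and then $A\equiv A'$. Or neither is, and then they have the same root and their arguments are bisimilar under $\theta$. Moreover, the summands of $T\theta$ are the trees $A\theta$ with $A$ a summand of $T$. Hence the pairs $(T/{\equiv},T'/{\equiv})$, for subtrees $T,T'$ with $T\theta\sim T'\theta$, form a bisimulation. This proves the claim.

By induction the $b_p$ have a common pattern over $V\cup P\cup\vec v$. If one of its maps sends a pattern variable to some $v\in\vec v$, then all of them do. Replace each such pattern variable by that $v$, and bind $\vec v$. Now assemble the patterns of all arguments, keeping their free variables disjoint. We obtain a term $M_K$ such that the equation of each $p\in K$ can provably be replaced by
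\begin{equation}\label{eq:pattern}
p=M_K(a_{p,1},\dots,a_{p,r}),\qquad\text{where }a_{p,l}\equiv a_{q,l}\text{ for all }p,q\in K.
\end{equation}

\emph{Step 3: product.} Take a name $y_{\vec a}$ for each $m$-tuple $\vec a$ of equivalent atoms. If its entries are variables, leave $y_{\vec a}$ free and put $\pi_jy_{\vec a}=a_j$. For a tuple $\vec p$ of nodes of a class $K$, add the equation
\[
y_{\vec p}=M_K\bigl(y_{(a_{p_1,1},\dots,a_{p_m,1})},\dots,y_{(a_{p_1,r},\dots,a_{p_m,r})}\bigr).
\]
Regard the $M_K$ as first-order symbols. After applying $\pi_j$, the solution of $y_{\vec a}$ has the same unfolding as the solution of $a_j$ in \eqref{eq:pattern}. By Thm.~\ref{thm:iter} the two are provably equal. Take the pattern of $S_1,\dots,S_m$ from Step~1, and substitute the solution of $y_{\vec a}$ for $z_{\vec a}$. The result is a common pattern of $t_1,\dots,t_m$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
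For all terms, $s\sim t$ if and only if $\AxCy\cup\AxBr\vdash s=t$.
\end{theorem}
\begin{proof}
One direction is Remark~\ref{rem:sound}. Suppose $s\sim t$. By Lemma~\ref{lem:reduced} and that remark, we may assume that both terms are solutions of sums. Apply Lemma~\ref{lem:pattern} with $\equiv$ the identity. Then $\pi_1=\pi_2$, so $s=M\pi_1=t$ is provable.
\end{proof}

Combining this with Thm.~\ref{thm:sound} and Prop.~\ref{prop:normal} gives the following.

\begin{corollary}\label{cor:cons}
For normal terms $s$ and $t$, we have $\CF\vdash s=t$ iff $s\approx t$ iff $s\sim t$. In particular, $\CF$ is consistent.
\end{corollary}

\section{A Terminating Computation Rule for Fold}\label{sec:pass}

\subsection{Passes}
We evaluate folds on graphs, letting each fold traverse its input once. Every fold equation is marked \emph{fresh} or \emph{spent}, and has a \emph{rank}. In the graph of an input term all folds are fresh, and the rank of a fold is one more than the depth of its algebra.

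\begin{definition}\label{def:pass}
Let $\vec p=\fold(E,q)$ be a fresh equation in any block $B$, with $E$ an algebra from $c$ to $\vec b$. A \emph{pass} at this equation takes a new tuple $x'$ of names of type $\vec b$ for each name $x$ of type $c$ in scope in $B$, and adds the following to $B$.
\begin{enumerate}
\item If $x$ is defined by $x=y$, it adds $x'=y'$.
\item If $x$ is defined by $x=d(\vec a,y_1,\dots,y_n)$, it adds a renamed copy of the graph $e_d[\vec a,y'_1,\dots,y'_n]$, and equates $x'$ with its roots.
\item Otherwise it adds the spent equation $x'=\fold(E,x)$, with the same rank.
\end{enumerate}
It then replaces the original equation by $\vec p=q'$. Folds copied from inside $E$ keep their marks and ranks.

A \emph{run} is a sequence of passes. A term is \emph{good} if some run takes its graph to a normal graph. The set of good terms is $\GG$.
\end{definition}

\begin{proposition}\label{prop:pass}
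If a pass takes $G$ to $G'$, then $\CF\vdash G=G'$.
\end{proposition}
\begin{proof}
For each $x$ take a new name $\hat x$. In the three cases of Def.~\ref{def:pass}, give it the equation $\hat x=\hat y$, $\hat x=d(\vec a,\hat y_1,\dots,\hat y_n)$ or $\hat x=x$, respectively. Let $Z$ be the component for $\hat q$ of the cycle formed by these equations. Within $G$, the term $Z$ unfolds to the same tree as $q$. By Thm.~\ref{thm:complete} we may therefore replace $\fold(E,q)$ by $\fold(E,Z)$. The new names occur neither in the arguments $\vec a$ nor in right-hand sides of the third kind, so (cyc) applies. Merging the resulting cycle into $B$ gives $G'$.
\end{proof}

\subsection{Termination}
Define $F_0(x)=x+1$, $F_{k+1}(x)=F_k^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$, where exponents denote iteration. Thus $F_1(x)=2x+1$ and $F_2(x)=2^{x+1}(x+1)-1$.

Following \cite{Sch16}, for $3\le\alpha\le\omega$ let $\mathcal F_{<\alpha}$ consist of the functions computable in time bounded by a fixed iterate of some $F_k$ with $k<\alpha$. The class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathcal F_{<\alpha}$, and hardness refers to many-one reductions in $\mathcal F_{<\alpha}$. The class is unchanged if an elementary function is applied to the time bound \cite[\S4]{Sch16}. Ackermann-complete means $\mathbf F_\omega$-complete.

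\begin{theorem}\label{thm:bound}
Every run is finite. There is a constant $N_0$ such that, for $N\ge N_0$ and $d\ge2$, every run from the graph of a term, of size at most $N$ and depth at most $d$, has length and graph sizes at most $F_{d+1}(3N+2)$. At depth $1$ there are at most $N$ passes, and sizes are $2^{O(N\log N)}$.
\end{theorem}
\begin{proof}
Passes preserve the property that all folds inside the algebra of a fold have smaller rank than that fold. So depth never exceeds the initial depth. Also, a pass of rank $k$ removes a fresh fold of rank $k$, and creates fresh folds only of smaller rank.

Let the \emph{weight} at a stage of a run be the size of the graph plus the number of passes made. A pass adds at most one copy of its algebra for each name. It therefore takes weight $N$ to weight at most $f(N)=CN^2$, for a constant $C$.

Let $g_k(N)$ be the supremum of the weights reachable from weight at most $N$ by passes of rank at most $k$. Such a sequence contains at most $N$ passes of rank $k$. Hence $g_0(N)=N$ and
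\[
g_k(N)\le(g_{k-1}\circ f)^N\bigl(g_{k-1}(N)\bigr).
\]
So all $g_k(N)$ are finite, and runs terminate.

Choose $N_0$ such that, for $N\ge N_0$, we have $3N+2\le F_2(N)$, $f(N)\le F_2(N)$ and $CN\le2^{N}$. Then $g_1(N)\le(CN)^{2^N}\le F_2^2(N)$. If $k\ge2$ and $g_{k-1}\le F_k^2$ on arguments at least $N_0$, then
\[
g_k(N)\le F_k^{3N+2}(N)\le F_{k+1}(3N+2)\le F_{k+1}^2(N).
\]
The bound follows by induction on $k$.

At depth $1$, algebras contain no folds and never change. So there are at most $N$ passes, and each multiplies the size by $O(N)$.
\end{proof}

\subsection{Terms that are not bad}
\begin{proposition}\label{prop:nonbad}
If $t$ is not bad, then some run takes its graph to a graph with unfolding $U(\nf(t))$. In particular, $t$ is good.
\end{proposition}
\begin{proof}
Run $\FOLDr$ with sharing. That is, represent the current term by a directed acyclic graph $D$, in which substitution does not duplicate the substituted term. A step at a shared node rewrites all its copies in the term. Call a fold of $D$ fresh until it has been pushed through its scrutinee. If each cycle variable is linked to its definition, the nodes of $D$ outside blocked folds become equations of a graph.

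We construct a run with the following invariant. \emph{The current graph contains these equations, with the same roots and marks. Nothing is required of the equations at blocked folds.} Initially this holds by the construction of the graph of $t$.

Choose a fresh fold of $D$ that does not belong to a clause of a fresh fold, and below which the only fresh folds are those belonging to its own clauses. If $D$ has a fresh fold, such a choice exists by acyclicity. Push the fold through its scrutinee as far as the rules allow, treating each shared node once, and perform the pass at the corresponding equation.

At a cycle, at a hole, and at a constructor to which the rule applies, rewriting creates the equations of cases 1 and 2 of Def.~\ref{def:pass}. Components of a cycle whose type is not $c$ are never reached through recursive arguments, and can be ignored. Pushing stops in one of two ways.
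\begin{itemize}
\item It reaches a subterm to which no rule applies and which has a free hole or cycle variable. The resulting fold is blocked, so the invariant requires nothing. This case includes reaching a blocked fold, which has such a variable in its scrutinee or as a parameter.
\item It reaches a variable or a fold with no free hole or cycle variable. The resulting fold has no holes, and it is the spent equation of case 3.
\end{itemize}
We normalise the algebra of each new blocked fold at once; these steps need no counterpart in the run. The pass changes no old equation except the one it fires. So the invariant is preserved.

By our choice, the scrutinees at which pushing stopped contain no fresh fold and no variable bound by a clause of a fresh fold. No later step rewrites or instantiates them. Hence these folds remain stuck, and blocked folds remain blocked unless they are erased.

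By Thm.~\ref{thm:bound} the process ends. Then $D$ has no fresh fold, so it represents $\nf(t)$. As $t$ is not bad, $D$ has no blocked fold. By the invariant the final graph has the same unfolding as $\nf(t)$, which is normal.
\end{proof}

\begin{example}\label{ex:para}
Some bad terms are good. In \cite[\S7]{Ham17}, the function \texttt{aa?} on cyclic strings is defined by primitive recursion. It is the first component of a fold whose clause for $\wa$ is $v,w.\langle\mathsf{hd}(w),\wa(w)\rangle$. Here $\mathsf{hd}$ is a fold whose clause for $\wa$ is the constant $\mathsf{true}$. On the input $\cy(x.\wa(x))$, the $\FOLDr$-normal form is
\[
\cy_1(v,w.\langle\mathsf{hd}(w),\wa(w)\rangle),
\]
so the term is bad. One pass produces a graph with this unfolding, in which $\mathsf{hd}$ is still fresh. A second pass follows the equation for $w$ and gives a graph with unfolding $\mathsf{true}$.
\end{example}

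\section{Decidability of the Equational Theory}\label{sec:dec}

\begin{theorem}\label{thm:dec}
Suppose that runs take the graphs of $s$ and $t$ to normal graphs $G$ and $G'$. Then $\CF\vdash s=t$ if and only if $G\sim G'$. If $s$ and $t$ are not bad, this holds if and only if $\nf(s)\sim\nf(t)$.
\end{theorem}
\begin{proof}
By Prop.~\ref{prop:pass}, $\CF$ proves $s=G$ and $t=G'$. Apply Cor.~\ref{cor:cons}, and Prop.~\ref{prop:nonbad} for the last assertion.
\end{proof}

This is a Church--Rosser property modulo bisimulation. Any proof between good terms, whatever terms it passes through, can be replaced by two normalisations and one bisimulation. Taking $s=t$ shows that the choice of run does not matter. Since $\CF$ and $\approx$ agree on good terms, so does every theory between them.

\begin{corollary}\label{cor:upper}
Membership in $\GG$, and derivability of equations between terms of $\GG$, are in $\mathbf F_\omega$. For depth at most $d$ they are in $\mathbf F_{d+1}$ if $d\ge2$, and in $\mathrm{EXPTIME}$ if $d=1$.
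\end{corollary}
\begin{proof}
Search all runs for a normal graph, and compare the graphs found using Lemma~\ref{lem:bisim}. The time taken is elementary in the bound $F_{d+1}(3N+2)$ of Thm.~\ref{thm:bound}. Since $d\le N$, this bound is at most $F_\omega(3N+2)$. At depth $1$ there are at most $(N+1)!$ runs, all graphs have exponential size, and the tests are polynomial in that size.
\end{proof}

\begin{example}
The two sides of \eqref{eq:sample} are not bad. Their normal forms are
\[
\cy(y.\,\mathsf{plus}(k,y))\qquad\text{and}\qquad\cy(y.\,\mathsf{plus}(k,\mathsf{plus}(k,y))).
\]
These have the same unfolding, so the equation is derivable with $k$ a free variable.
\end{example}

\section{Computing by Fold: Lower Bounds and Undecidability}\label{sec:lower}

\subsection{Turing machines}
For a binary word $w$ and a term $u:W$, write $w\,u$ for the result of prefixing $u$ with the constructors of $w$. Consider a sequential transducer on binary words with state set $Q$, transition function $\delta$ and output function $\lambda$. It is a fold from $W$ to $W^Q$. Component $q$ of the clause for a letter $\ell$ is $\lambda(q,\ell)\,v_{\delta(q,\ell)}$, and every component of the clause for $\varepsilon$ is $\varepsilon$. This algebra is closed and contains no fold.

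Fix a deterministic one-tape Turing machine. Write a configuration $\gamma$ as the tape contents with the state inserted at the head. Let $\code\gamma$ be a fixed-length block encoding in binary of $\gamma$ followed by an end marker. Let $\gamma^+$ be the next configuration, with $\gamma^+=\gamma$ if $\gamma$ is halting.

A step changes only a bounded window around the head. So a transducer with a bounded buffer turns $\code\gamma$ into $\code{\gamma^+}$, emptying the buffer and returning to its initial state at the end marker. This gives a fold $\step$ with
\begin{equation}\label{eq:step}
\step(\code\gamma\,u)=\code{\gamma^+}\,\step(u).
\end{equation}
A second fold reads blocks without output, and uses a constant component when it has read a halting state:
\begin{equation}\label{eq:out}
\out(\code\gamma\,u)=
\begin{cases}
\wa\varepsilon&\text{if $\gamma$ is accepting},\\
\wb\varepsilon&\text{if $\gamma$ is rejecting},\\
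\out(u)&\text{otherwise}.
\end{cases}
\end{equation}
Both equations follow from (con), for every term $u$. Note that $\CF\nvdash\wa\varepsilon=\wb\varepsilon$ by Cor.~\ref{cor:cons}.

\subsection{Lower bounds}
\begin{theorem}\label{thm:lower}
Derivability between closed terms of $\TT$ is $\mathbf F_\omega$-hard. At depth at most $d$ it is $\mathbf F_{d+1}$-hard for $d\ge2$. Both statements hold over the single type $W$. At depth $1$ it is $\mathrm{EXPTIME}$-hard, with the signature as part of the input.
\end{theorem}
\begin{proof}
Define $B_1(x)=2x+1$ and $B_{k+1}(x)=B_k^{2x+1}(0)$. These functions are monotone, and $B_k\ge F_k$ by induction: we have $B_k^x(0)\ge x$, so $B_{k+1}(x)\ge B_k^{x+1}(x)\ge F_{k+1}(x)$.

Represent $x$ by $\wa^x\varepsilon$. Then $B_k$ is computed by a fold $\mathsf B_k$ of depth $k$ with closed algebras. The clauses of $\mathsf B_1$ for $\varepsilon$ and $\wa$ are $\wa\varepsilon$ and $v.\wa\wa v$. Those of $\mathsf B_{k+1}$ are $\mathsf B_k(\varepsilon)$ and $v.\mathsf B_k(\mathsf B_k(v))$. The clause for $\wb$ is always $v.v$.

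Acceptance by machines running in time $F_\alpha(n)$ is $\mathbf F_\alpha$-hard \cite[\S2.3]{Sch16}. Take such a machine and an input of length $n$, with initial configuration $\gamma_0$. Let $E$ have the clauses $\code{\gamma_0}\varepsilon$, $v.\step(v)$ and $v.v$ for $\varepsilon,\wa,\wb$, and put
\[
t=\out\bigl(\fold(E,\ \mathsf B_d^{2n+1}(\varepsilon))\bigr).
\]
For $d\ge2$ this term has depth $d$. It has closed algebras and no cycles, so it lies in $\TT$. It simulates $B_{d+1}(n)\ge F_{d+1}(n)$ steps of the machine. For $\alpha=d+1$, equations \eqref{eq:step} and \eqref{eq:out} show that $\CF\vdash t=\wa\varepsilon$ if and only if the machine accepts. For $\alpha=\omega$, take $d=\max(n,2)$. The reduction is elementary in both cases.

For depth $1$ we use the following result \cite{LS00,SJ09}. Bisimilarity is EXPTIME-hard for parallel compositions of finite transition systems that synchronise on shared actions, possibly followed by a renaming of actions. Take a branching type $c$ with a unary constructor for each action. Start with $\cy(x.\sum_\ell\ell(x))$, where $\ell$ ranges over the actions of the composition. For each component in turn, with state set $Q$ and alphabet $L$, apply the fold from $c$ to $c^Q$ whose clause for $\ell$ has, as component $q$,
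\[
\textstyle\sum_{q\xrightarrow{\ell}q'}\ell(v_{q'})\quad\text{if }\ell\in L,
\qquad\qquad \ell(v_q)\quad\text{if }\ell\notin L,
\]
and select the initial state. This forms the product with that component. A renaming is one more fold. The resulting term has polynomial size and depth $1$. Its normal form has no folds and describes the composed system, so the term lies in $\TT$. Now apply Thm.~\ref{thm:dec}.
\end{proof}

\subsection{Arbitrary terms}
\begin{theorem}\label{thm:undec}
There are folds $\step$ and $\out$ on $W$, with closed algebras containing no folds, such that for no consistent extension $\mathcal E$ of $\CF$ is it decidable, given a binary word $w$, whether
\[
\mathcal E\vdash\out\bigl(\cy(x.\,w\,\step(x))\bigr)=\wa\varepsilon .
\]
\end{theorem}
\begin{proof}
Take a machine whose sets of accepted and rejected inputs are recursively inseparable. Let $\gamma_0,\gamma_1,\dots$ be its computation on some input, and put $Z=\cy(x.\,\code{\gamma_0}\,\step(x))$. The fixed point law gives $Z=\code{\gamma_0}\,\step(Z)$. By \eqref{eq:step} and induction,
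\[
\CF\vdash\step^n(Z)=\code{\gamma_n}\,\step^{n+1}(Z)\qquad(n\ge0).
\]
By \eqref{eq:out}, $\CF$ proves $\out(Z)=\wa\varepsilon$ if the input is accepted, and $\out(Z)=\wb\varepsilon$ if it is rejected.

The theory $\mathcal E$ does not prove $\wa\varepsilon=\wb\varepsilon$, since a fold with constant clauses would turn this equation into any other. So the inputs with $\mathcal E\vdash\out(Z)=\wa\varepsilon$ include all accepted inputs and no rejected input. This set is therefore not recursive.
\end{proof}

Let $\mathcal R\supseteq\GG$ be the set of all terms that $\CF$ proves equal to a normal term. This is the largest set on which comparing normal forms can work.

\begin{corollary}
There is an algorithm that decides $\CF\vdash s=t$ whenever $s,t\in\mathcal R$. If the signature contains $W$, then derivability is undecidable on every decidable set of terms that contains $\mathcal R$.
\end{corollary}
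\begin{proof}
For the first assertion, enumerate derivations until normal terms equal to $s$ and $t$ are found, and apply Cor.~\ref{cor:cons}. For the second, suppose that $\mathcal C\supseteq\mathcal R$ is decidable and that derivability on $\mathcal C$ is decidable. The term $\out(Z)$ lies in $\mathcal R$ whenever the machine halts. So the decidable condition ``$\out(Z)\in\mathcal C$ and $\CF\vdash\out(Z)=\wa\varepsilon$'' would separate accepted from rejected inputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\GG$ is decidable by Cor.~\ref{cor:upper}. Part 1 is Prop.~\ref{prop:nonbad} with Example~\ref{ex:para}. Parts 2 and 3 follow from Thm.~\ref{thm:dec}, Cor.~\ref{cor:upper} and Thm.~\ref{thm:lower}. Part 4 is Thm.~\ref{thm:undec}.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Cyclic structures and binders}
The calculus, the notion of bad term and the method of comparing normal forms are due to Hamana \cite{Ham17}, which is the closest earlier work. His proof analyses local coherence of rewriting inside $\TT$. Ours uses Howe's method \cite{How96} for a bisimilarity closed under substitution, in the style of Sangiorgi's open bisimilarity \cite{San96}.

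Completeness for first-order terms modulo bisimulation is due to Bloom and \'Esik \cite{BE93}. Grabmayer and Rochel \cite{GR14} decide equality of unfoldings of $\lambda$-terms with \textsf{letrec}, and Lemma~\ref{lem:bisim} is a simple analogue with sums. Lemma~\ref{lem:reduced} uses the extraction of maximal free expressions known from fully lazy evaluation \cite{Hug82}. A pass is a form of the bulk evaluation of structural recursion in UnCAL \cite{BFS00}. CoCaml \cite{JKS17} also computes on cyclic data by generating one equation for each node.

\subsection{Complexity and undecidability}
The relation between nesting of loops and rate of growth goes back to Meyer and Ritchie \cite{MR67}, and the lower bounds for $d\ge2$ follow their idea. The upper bounds show that at these depths cycles, branching, free variables and open algebras do not raise the complexity class.

Fixed points of finite-state transformations are known to simulate machines. For example, Endrullis and Hendriks \cite{EH12} prove that equality of words generated by periodically iterated morphisms is undecidable. Xiao and Sun \cite{XS26} prove the same for trees generated by higher-order recursion schemes. These results concern equality of infinite objects. Theorem~\ref{thm:undec} combines a simulation of the former kind with the classical inseparability argument, so it applies to derivability and to every consistent choice of further axioms.

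\section{Conclusion}\label{sec:conc}

We have settled the role of both hypotheses in the decidability theorem for cyclic data and fold.
\begin{enumerate}
\item[{[I]}] Algebras need not be closed (\S\S\ref{sec:sem}--\ref{sec:dec}).
\item[{[II]}] Some bad terms can be admitted, but no consistent extension of $\CF$ is decidable on all of them (\S\S\ref{sec:pass},~\ref{sec:lower}).
\item[{[III]}] The decidable problem is Ackermann-complete, with matching bounds at every positive depth (\S\S\ref{sec:dec},~\ref{sec:lower}).
\end{enumerate}
As in \cite{Ham17}, the theory has no induction rule. For open terms our algorithm decides derivability, which is stronger than the validity of all closed instances.

\end{document}
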